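# Dynamical phase transitions under resetting: condensation and exact asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Additive functionals of a process under non-Poissonian resetting can have rate functions with affine stretches. Zamparo found these dynamical phase transitions for the reset Brownian motion and conjectured that a single big jump causes them. We determine their mechanism. For a general regenerative process, and with no regularity assumption on the tails, we compute the asymptotically exact weight of each configuration of exceptionally large cycles. For regular stretched exponential tails we deduce that exactly one condensate forms. We obtain the probability of a fluctuation up to a factor $1+o(1)$, uniformly from the singular point into the affine stretch, and show that on a finer scale the transition is of first order. These results prove the conjecture for all of Zamparo's explicit examples, as well as the condensation transition predicted by Smith and Majumdar for Poissonian resetting. We also show that the conjecture is false for general protocols.

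## 1 Introduction

A process under resetting is interrupted at random times and restarted from its initial state [1]. Resetting changes the rare fluctuations of time-integrated observables, and much work has gone into understanding how [2, 3]. Zamparo [4] proved large deviation principles for such observables under general resetting protocols. For the positive occupation time, the area, and the absolute area of the reset Brownian motion, he found protocols whose rate function becomes affine beyond a singular point. Such a point is called a *dynamical phase transition*.

A rate function does not say what the process does during a fluctuation. The main problem left open in [4] is to identify the mechanism behind these transitions. The conjecture made there is that ordinary inter-reset intervals cooperate to reach the singular point, and that one exceptional interval supplies the rest. A related question concerns Poissonian resetting, for which the rate function of the area vanishes [3]. By a formal saddle-point analysis, Smith and Majumdar [5] predicted anomalous exponents and a first-order condensation transition in that case.

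Condensation is well understood for sums of a fixed number of i.i.d. variables. The sharp theory for stretched exponential tails goes back to Nagaev [6]; see [7, 8] for the big-jump domain and the conditional law, and [9] for the rate function at the transition. Several jumps can be needed for random vectors [10]. Resetting adds three difficulties: the number of terms is fixed by a time constraint, rewards depend strongly on durations, and the last interval is incomplete. For compound renewal processes, sharp local theorems are known where the rate function is analytic [11]. On affine stretches, the closest results we know concern a particular bivariate lattice renewal with power-law tails [12] and the occupation time of a drifted Brownian motion [13].

We work with general regenerative processes. A *cycle* is a pair $(S_n,A_n)$, where $S_n>0$ is its duration and the measurable process $A_n(s)$ is the reward gathered in its first $s$ time units. Cycles are i.i.d., and $A_n$ may depend on $S_n$. Put $X_n:=A_n(S_n)$, $T_n:=S_1+\dots+S_n$, and $N_t:=\max\{n\ge0:T_n\le t\}$. The additive functional is
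$$F_t:=\sum_{n=1}^{N_t}X_n+A_{N_t+1}(t-T_{N_t}).$$
Under resetting, $A_n(s)=\int_0^sf(B_{n,\tau})\,d\tau$, where the $B_n$ are copies of a reference process, independent of the waiting times $S_n$.

Our basic result shows that a trajectory conditioned on a fluctuation consists of a nearly Gaussian fluid of small cycles and an ideal gas of large cycles, with explicit weights. From it we derive the number and size of the condensates and the exact probability of the fluctuation. For instance, take the area of the reset Brownian motion with $\mathbb P[S_1>s]=e^{-s^3/6}$. It is shown in [4] that the rate function equals $w-1$ for $w\ge20/3$. We prove that, for $w>20/3$ and $\Delta>0$,
$$\mathbb P[wt\le F_t<wt+\Delta]\sim(1-e^{-\Delta})\,\frac t{18}\,\exp\Big\{-(w-1)t-\big[(3w-20)t\big]^{1/3}\Big\}.\tag{1.1}$$
Exactly one cycle is responsible for this event. That cycle does not grow continuously from the singular point: it appears abruptly, with a reward of order $t^{3/5}$. If long waiting times are rounded to integers, a second condensate can form. If they are rounded to powers of two, the single big jump can fail altogether.

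Section 2 gives the weight of a configuration of large cycles. Section 3 treats stretched exponential tails. Section 4 applies the theory to the reset Brownian motion and contains the counterexamples. Section 5 lists what remains open. The longer proofs are in the appendices.

## 2 The weight of a configuration of large cycles

An affine stretch $I(w)=kw+\xi$ of a rate function singles out an exponential tilt. Accordingly, we fix real numbers $\xi$ and $k$ such that
$$\mathbb E\big[e^{\xi S_1+kX_1}\big]=1.$$
The choice $\xi=k=0$ is allowed. Let $Q$ be the probability under which the cycles are i.i.d., each with density $e^{\xi S_n+kX_n}$ relative to its original law. Set
$$m:=\mathbb E_Q[S_1],\qquad w_*:=\frac{\mathbb E_Q[X_1]}m,\qquad Y_n:=X_n-w_*S_n,\qquad v:=\frac{\mathbb E_Q[Y_1^2]}m.$$
In the applications $w_*$ is the singular point. We call $Y_n$ the *excess* of cycle $n$, and we also write $Q$ for the law of $V_1$, where $V_n:=(S_n,Y_n)$. The *size* of a pair $(s,z)$ is $\|(s,z)\|:=s+|z|$.

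The last, incomplete cycle is described by $V_0:=(S_0,Y_0)$, with $S_0:=t-T_{N_t}$ and $Y_0:=A_{N_t+1}(S_0)-w_*S_0$. Thus $F_t-w_*t=\sum_{n=0}^{N_t}Y_n$. Its tilted weight is given by
$$\nu_s(dz):=\mathbb E\big[e^{\xi s+kA_1(s)};\,S_1>s,\ A_1(s)-w_*s\in dz\big],\qquad\nu(ds,dz):=ds\,\nu_s(dz).$$
We denote the total mass of $\nu$ by $\kappa$. Our standing hypothesis is the following.

**(A)** $\mathbb E_Q[\|V_1\|^p]<\infty$ for some $p>2$, the law of $V_1$ has a non-zero absolutely continuous part, and $\sup_s\nu_s(\mathbb R)<\infty$.

Fix $\Delta>0$. The event of interest and its natural normalization are
$$\mathcal W:=\{y\le F_t-w_*t<y+\Delta\},\qquad D:=c_\Delta\,e^{-(kw_*+\xi)t-ky},\qquad c_\Delta:=\int_0^\Delta e^{-kz}dz.$$

Fix $\epsilon\in(1/p,1/2)$ and put $L:=t^\epsilon$. A completed cycle is a *droplet* if its size exceeds $L$. The other completed cycles form the *fluid*. The *configuration* $\Omega_t$ is the list consisting of $V_0$ followed by the pairs $V_n$ of the droplets, in order of appearance. For a configuration $\omega=(\omega_0,\dots,\omega_j)$ with $\omega_i=(s_i,z_i)$, the time and the excess left to the fluid are
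$$\tau:=t-\sum_{i=0}^js_i,\qquad u:=y-\sum_{i=0}^jz_i.$$

To describe the fluid, define $\Lambda_t(\lambda)$ by $\mathbb E_Q[e^{\lambda Y_1-\Lambda_t(\lambda)S_1};\|V_1\|\le L]=1$, and set
$$J_t(z):=\sup_{\lambda\in\mathbb R}\{\lambda z-\Lambda_t(\lambda)\},\qquad\phi_\tau(u):=\frac{e^{-\tau J_t(u/\tau)}}{\sqrt{2\pi v\tau}}.$$
This is the Gaussian density of variance $v\tau$ with Cramér's corrections. Finally, let $M$ be the measure on configurations given, for each $j\ge0$, by
$$M(d\omega):=\frac{\phi_\tau(u)}m\,\nu(d\omega_0)\,\frac1{j!}\prod_{i=1}^j\frac\tau m\,Q(d\omega_i).$$
The next theorem is proved in Appendix A.

**Theorem 2.1.** *Assume (A) and fix $\delta,\eta\in(0,1)$ and $\beta\in(0,1-2\epsilon)$. For all sufficiently large $t$, all $y\in\mathbb R$, and every Borel set $\mathcal C$ of configurations with $\tau\ge\delta t$,*
$$\int_{\mathcal C}(1-\eta)^{j+1}dM-e^{-t^\beta}\ \le\ \frac{\mathbb P[\mathcal W,\ \Omega_t\in\mathcal C]}D\ \le\ \int_{\mathcal C}(1+\eta)^{j+1}dM+e^{-t^\beta}.$$

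No regularity is required of the tails of $Q$, and no restriction is put on the number of droplets. If $Q$ has all moments, then $\beta$ can be taken arbitrarily close to $1$. The mechanism of a fluctuation can therefore be read off from $M$.

## 3 Condensation for stretched exponential tails

### 3.1 Nucleation of the condensate

We first assume only logarithmic information on the tails.

**(B)** There are $c>0$, $\gamma\in(0,1)$, and $\theta\ge0$ such that $\ln Q[Y_1>z]\sim-cz^\gamma$ as $z\to\infty$. Moreover, for all $c_1<c$ and $c_2>0$, the function $\exp(c_1|z|^\gamma+c_2|s-\theta z|^\gamma)$ is $Q$-integrable, and its integrals against $\nu_s$ are bounded in $s$.

The number $\theta$ is the time that a large cycle spends per unit of excess. Under (B), $Q$ has all moments and $\kappa<\infty$. We fix any $\epsilon\in(0,(1-\gamma)/2)$ and any $K>0$ with $K\theta<1$.

The competition between one droplet and the fluid is expressed by
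$$\mathcal V_t(y):=\min_{0\le z\le y}\Big\{cz^\gamma+\frac{(y-z)^2}{2vt}\Big\}.$$
The same variational problem governs i.i.d. sums [9] and droplets in liquid–vapour systems [14]. Put
$$z_c:=[2(1-\gamma)cvt]^{\frac1{2-\gamma}},\qquad\chi_c:=\frac{2-2\gamma}{2-\gamma},\qquad y_c:=\frac{z_c}{\chi_c},\qquad\bar y:=\max\{y,y_c\}.$$
Let $\chi(x):=0$ for $x<1$. For $x\in[1,\infty]$, let $\chi(x)$ be the largest root in $[0,1]$ of
$$\chi^{1-\gamma}(1-\chi)=x^{\gamma-2}\,\chi_c^{1-\gamma}(1-\chi_c).$$
Thus $\chi$ jumps from $0$ to $\chi_c$ at $x=1$, and then increases to $\chi(\infty)=1$. Appendix B proves the following result.

**Theorem 3.1.** *Assume (A) and (B). Let $t\to\infty$ with $0\le y\le Kt$ and $y/y_c\to x\in[0,\infty]$. The following conclusions hold:*

*(i) $\ln(\mathbb P[\mathcal W]/D)=-\mathcal V_t(y)+o(\bar y^\gamma)$.*

*(ii) If $x\ne1$, then, in probability conditionally on $\mathcal W$, the largest of $Y_0,\dots,Y_{N_t}$ equals $\chi(x)\bar y+o(\bar y)$. The cycle attaining it lasts $\theta\chi(x)\bar y+o(\bar y)$, and the other entries of $\Omega_t$ have total size $o(\bar y)$.*

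*(iii) Conditionally on $\mathcal W$, the average over the completed cycles of any bounded measurable function of a cycle converges in probability to its $Q$-expectation.*

Take $y=(w-w_*)t$ with $w_*<w\le w_*+K$. Part (i) gives the affine rate $kw+\xi$, with a correction of order $t^\gamma$ in the exponent. Parts (ii) and (iii) are the picture conjectured in [4]: the fluid follows the law $Q$ and earns reward at rate $w_*$, whatever $w$ is, and one cycle supplies the rest. The case $x<\infty$ shows that the condensate is born at $y=y_c$ with size $z_c$. On this scale the transition is of first order.

**Example 3.1.** The theorem is not tied to resetting. Let $dZ_t=-\operatorname{sgn}(Z_t)|Z_t|^a\,dt+dB_t$ with $Z_0=0$ and $a\in(0,1]$, and let $F_t=\int_0^t|Z_s|^q\,ds$ with $q>2a$. End a cycle at the first zero after reaching $\pm1$, and take $\xi=k=0$. By [15, Lemmas 2.1 and 2.2], $S_1$ has an exponential moment and $\ln\mathbb P[X_1>z]\sim-cz^\gamma$ with $\gamma=(1+a)/(q+1-a)$. Since $0\le A_1(s)\le X_1$ for $s\le S_1$, (B) holds with $\theta=0$.

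For (A), consider the event that $Z$ stays in $(1/2,2)$ for one time unit after first reaching $\pm1$. By Girsanov's theorem this piece of path can be compared with a Brownian path. Given its endpoint, its reward has a density, because it increases smoothly and strictly with the first sine coefficient of the bridge. Given the same endpoint, the rest of the cycle is independent of this reward, and its duration has a density. So $V_1$ has an absolutely continuous part.

Theorem 3.1 therefore extends the estimate of [15], which concerns $y$ of order $t$, down to a first-order transition. For $a=1$ this transition was predicted in [16].

### 3.2 Exact asymptotics

Exact asymptotics require local regularity of the tail.

**(C)** There is a $C^1$ function $h$ with $h'(z)\sim c\gamma z^{\gamma-1}$ such that, for every $c_2\ge0$ and as $z\to\infty$,
$$\int_{z\le z'<z+1}e^{c_2z^{2\gamma-2}|s-\theta z'|}\,Q(ds,dz')\sim e^{-h(z)},$$
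while the same integral against $\nu$ is $o(ze^{-h(z)})$.

If $\gamma<2/3$ and $|s-\theta z'|$ has an exponential moment under $Q$ and $\nu$, it is enough to check $c_2=0$. To see this, split the integral at $|s-\theta z'|=Cz^\gamma$ with $C$ large.

Fix $K'>K$ with $K'\theta<1$, and define the weights of the homogeneous and the condensed phase:
$$H_0:=\phi_t(y),\qquad H_1:=\int_{z_c/2}^{K't}\frac{t-\theta z}m\,\phi_{t-\theta z}(y-z)\,e^{-h(z)}dz.$$
The proof of the next theorem is in Appendix C.

**Theorem 3.2.** *Assume (A), (B), and (C). The following conclusions hold uniformly in $0\le y\le Kt$:*

*(i) $\displaystyle\mathbb P[\mathcal W]\sim\frac\kappa m\,D\,(H_0+H_1)$.*

*(ii) Conditionally on $\mathcal W$, the last cycle $V_0$ is tight, there is no droplet with probability $H_0/(H_0+H_1)+o(1)$, and there is exactly one droplet with probability $H_1/(H_0+H_1)+o(1)$.*

*(iii) In (i) and (ii), $\phi_\tau$ can be replaced by the centred Gaussian density of variance $v\tau$ if $\gamma<1/2$. The same is true if $\gamma<2/3$ and $(S_1,-Y_1)$ has the same $Q$-law as $(S_1,Y_1)$.*

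*If $\gamma<1/2$ and $y=(w-w_*)t$ with $w_*<w\le w_*+K$, then*
$$\mathbb P[\mathcal W]\sim\frac\kappa m\,D\,\frac{t-\theta y}m\,e^{-h(y)}.\tag{3.1}$$

Since $\epsilon$ can be arbitrarily small, all cycles but the condensate have size $t^{o(1)}$. Given $N_t$, the completed cycles are exchangeable, so the rank of the condensate is uniform.

## 4 Applications to the Brownian motion

We discuss upper deviations. For the occupation time and the area, lower deviations follow by symmetry. In every example $V_1$ evidently has an absolutely continuous part, so (A) follows from (B). We write $\mathfrak n_a$ for the centred Gaussian density of variance $a$.

### 4.1 Positive occupation time

Let $f(z)=\mathbf 1_{\{z>0\}}$. The examples of a transition given in [4, Section 4.1] are
$$\mathbb P[S_1>s]=e^{-s-s^\gamma}\quad(0<\gamma<1),\qquad\qquad\mathbb P[S_1>s]=\frac{e^{-s}}{1+s^\alpha}\quad(\alpha>3/2).$$
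Let $G_n:=S_n-X_n$ be the time spent below zero. By [4], there is $k>0$ with $\mathbb E[e^{S_1-kG_1}]=1$. With $\xi:=1-k$, the upper affine stretch is $[w_*,1]$. Put $\theta:=1/(1-w_*)$, so that $S_1-\theta Y_1=\theta G_1$.

**Proposition 4.1.** *The following conclusions hold:*

*(i) The first protocol satisfies (A), (B), and (C) with $c=\theta^\gamma$ and $e^{-h(z)}=\sqrt{\theta/(\pi kz)}\,e^{-(\theta z)^\gamma}$.*

*(ii) For the second protocol and $w\in(w_*,1)$, formula (3.1) holds with $e^{-h(z)}=\sqrt{\theta/(\pi kz)}\,(\theta z)^{-\alpha}$. Conditionally on $\mathcal W$, with probability tending to one, one completed cycle lasts $\theta y+o(t)$ and every other cycle lasts $o(t)$.*

*Proof.* Let $\tilde p(s)$ be $e^s$ times the density of $S_1$. By the arcsine law, $(S_1,G_1)$ has $Q$-density
$$q(s,g)=\tilde p(s)\,\frac{e^{-kg}}{\pi\sqrt{g(s-g)}},\qquad0<g<s.\tag{4.1}$$
The measure $\nu$ has the same form, with $\tilde p(s)$ replaced by $e^s\mathbb P[S_1>s]\le\min\{1,\tilde p(s)\}$.

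For the first protocol, $\tilde p(s)=(1+\gamma s^{\gamma-1})e^{-s^\gamma}$. The bound $|z|^\gamma\le(s/\theta)^\gamma+g^\gamma$ gives the integrability in (B). The density of $(Y_1,G_1)$ is $\theta q(\theta z+\theta g,g)$. Dominated convergence in $g$ gives (C), and hence the tail estimate in (B).

Part (ii) includes cases of infinite variance, and is proved separately in Appendix D. ∎

So the conditioned particle spends a fraction $(w-w_*)/(1-w_*)$ of the time in one interval without resets, during which it is almost always positive.

### 4.2 Area

Let $f(z)=z$, and let the reference process be any centred Gaussian process that is self-similar with index $H>0$. Then $A_1(s)$ is centred Gaussian with variance $\sigma^2s^b$, where $b:=2H+2$ and we assume $\sigma>0$. The Brownian motion has $b=3$ and $\sigma^2=1/3$.

**Proposition 4.2.** *Hypotheses (A), (B), and (C) hold with $\theta=0$ in the following cases:*

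*(i) $\mathbb P[S_1>s]=e^{-rs^b}$, with $k=\sqrt{2r}/\sigma$ and $\xi=-[r\Gamma(b+1)]^{1/b}$. Here*
$$\gamma=\frac1b,\qquad c=|\xi|(k\sigma^2)^{-1/b},\qquad e^{-h(z)}=\frac k2\,e^{-cz^\gamma}.$$

*(ii) $\mathbb P[S_1>s]=e^{-rs}$, with $k=\xi=w_*=0$. Here $\gamma=2/(b+1)$ and, with $s_z:=[bz^2/(2r\sigma^2)]^{1/(b+1)}$,*
$$cz^\gamma=r\Big(1+\frac1b\Big)s_z,\qquad e^{-h(z)}=\sqrt{\frac r{(b+1)\sigma^2}}\;s_z^{(1-b)/2}\,e^{-cz^\gamma}.$$

*Proof.* In both cases $\gamma<2/3$ and the duration has an exponential moment under $Q$ and $\nu$. Also $\nu\le CQ$ on $\{s\ge1\}$, and the region $\{s<1\}$ has Gaussian tails in $z$. It remains to check the integrability in (B) and to find the density of $Y_1$ at infinity. Let $N$ be a standard normal variable.

In case (i), $\nu_s$ is $e^{\xi s}$ times the law of $k\sigma^2s^b-w_*s+\sigma s^{b/2}N$, and $Q=brs^{b-1}\nu$. For this variable, $c|z|^\gamma\le|\xi|s+Cs^\gamma+C\sqrt s\,|N|^\gamma$. Since $\mathbb E[e^{C\sqrt s|N|^\gamma}]=e^{o(s)}$, integrability follows. The substitution $x=k\sigma^2s^b$ shows that the density of $Y_1$ is
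$$\frac k2\int_0^\infty e^{-cx^\gamma}\,\mathfrak n_{x/k}\big(z+w_*(x/k\sigma^2)^\gamma-x\big)\,dx.$$
The region $|x-z|>z/2$ is exponentially small in $z$. On the rest we write $x=z+\sqrt z\,x'$ and use dominated convergence, which applies because $\gamma<1/2$. The result is $\frac k2e^{-cz^\gamma}(1+o(1))$.

In case (ii), $Q=r\nu$ and $c|z|^\gamma=\min_{s>0}\{rs+z^2/(2\sigma^2s^b)\}$, with minimizer $s_{|z|}$. Hence $c|Y_1|^\gamma\le rS_1+N^2/2$, which gives integrability. Laplace's method applied to $\int_0^\infty re^{-rs}\mathfrak n_{\sigma^2s^b}(z)\,ds$ gives $h$. ∎

In case (i), $S_1$ is gamma distributed under $Q$, with $m=b/|\xi|$ and $\kappa=1/|\xi|$. For the Brownian motion with $r=1/6$ we have $k=1$, $\xi=-1$, and $w_*=20/3$, and (3.1) becomes (1.1). At the transition the condensate takes a fraction $\chi_c=4/5$ of the excess.

In case (ii), $v=\sigma^2\Gamma(b+1)r^{1-b}$ and
$$\mathcal V_t(y)=\min_{s\ge0}\Big\{rs+\frac{y^2}{2(vt+\sigma^2s^b)}\Big\}.$$
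This is the rate function predicted in [5], with a transition at $y_c\asymp t^{(2H+3)/(4H+4)}$ and speed $t^{1/(2H+2)}$. Theorem 3.1 proves that prediction. Theorem 3.2 sharpens it to
$$\mathbb P[y\le F_t<y+\Delta]\sim\Delta\Big[\mathfrak n_{vt}(y)+rt\int_{z_c/2}^{K't}\mathfrak n_{vt}(y-z)\,e^{-h(z)}dz\Big],\qquad0\le y\le Kt.$$

### 4.3 Absolute area

Let $f(z)=|z|$ for the Brownian motion. Then $A_1(s)$ has the law of $s^{3/2}\mathcal A$, where $\mathcal A:=\int_0^1|B_\tau|\,d\tau$. By a theorem of Tolmatz (see [17, Theorem 1.3]), $\mathcal A$ has a density that is asymptotic to $2\mathfrak n_{1/3}$ at $+\infty$.

**Proposition 4.3.** *Hypotheses (A), (B), and (C) hold with $\theta=0$ in the following cases:*

*(i) $\mathbb P[S_1>s]=e^{-rs^3}$, with $k=\sqrt{6r}$ and a unique $\xi<0$. Here $\gamma=1/3$, $c=|\xi|(3/k)^{1/3}$, and $e^{-h(z)}=ke^{-cz^{1/3}}$.*

*(ii) $\mathbb P[S_1>s]=e^{-rs}$, with $k=\xi=0$ and $w_*=(2r)^{-1/2}$. Here $\gamma=1/2$, and $e^{-h}$ is $2/e$ times the function of Proposition 4.2(ii) for the Brownian motion.*

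*Proof.* In case (i), $\mathbb E[e^{kA_1(s)}]\asymp e^{rs^3}$. Hence $\mathbb E[e^{\zeta S_1+kX_1}]\asymp|\zeta|^{-3}$ for $\zeta<0$, and $\xi$ exists.

Fix a large $x_0$. On $\{\mathcal A\le x_0\}$, an excess above $z$ requires a duration at least $(z/x_0)^{2/3}$. In both cases this region is negligible in (C) and harmless in (B). On $\{\mathcal A>x_0\}$, the density of $\mathcal A$ is at most a multiple of $\mathfrak n_{1/3}$, and it is asymptotic to $2\mathfrak n_{1/3}$ where the integrals concentrate. So the proof of Proposition 4.2 applies, with an extra factor $2$.

In case (ii), the Gaussian density is evaluated at $z+w_*s$ instead of $z$. This contributes the further factor $\exp(-3zw_*/s_z^2)=e^{-1}$. ∎

Part (i) settles the remaining example of [4]. Part (ii) describes the fluctuations above the mean under Poissonian resetting, where the rate function of [3] vanishes.

### 4.4 Irregular protocols

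We return to the area of the Brownian motion. Let $\mathbb P[S'>s]=e^{-rs^3}$, and let $\mathbb L$ be either $\{1,2,3,\dots\}$ or $\{1,2,4,8,\dots\}$. Put $S_1:=S'$ if $S'<1$. Otherwise, let $S_1$ be the largest element of $\mathbb L$ not exceeding $S'$.

With $k=\sqrt{6r}$, the function $\mathbb E[e^{\zeta S_1+kX_1}]=\mathbb E[e^{\zeta S_1+rS_1^3}]$ is finite for $\zeta<0$ and diverges as $\zeta\uparrow0$. So $\xi<0$ exists. By [4, Section 4.2], the rate function has a transition at $w_*$ and equals $kw+\xi$ for $w\ge w_*$. Appendix E proves that the mechanism is nevertheless different.

**Proposition 4.4.** *Let $w>w_*$ and $y=(w-w_*)t$. The following conclusions hold along suitable sequences of times $t\to\infty$, conditionally on $\mathcal W$:*

*(i) If $\mathbb L=\{1,2,3,\dots\}$, then in probability the largest excess is $(1+o(1))y$ and the second largest is $(1+o(1))(k/3)^{1/3}y^{2/3}$.*

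*(ii) If $\mathbb L=\{1,2,4,8,\dots\}$, then the probability that some cycle has an excess in $[y/2,3y/2]$ tends to zero.*

In case (i), the excesses available to a long cycle are spaced by order $t^{2/3}$. The fluid absorbs at most $y_c\asymp t^{3/5}$, so the mismatch condenses in turn. Case (ii) disproves the single big jump for general protocols.

## 5 Conclusions

The transitions found in [4] are condensation transitions, and the anomalous scaling of [5] is the same phenomenon at zero tilt. Under the regularity hypotheses above there is exactly one condensate, and it nucleates discontinuously. Without regularity, Theorem 2.1 still gives the weights of the condensates, but their number depends on features of the protocol that the rate function does not detect.

Three questions remain. We have no necessary and sufficient condition on the protocol for a single condensate. Theorem 2.1 gives no information when $\mathbb P[\mathcal W]/D$ is as small as $\exp(-t^{1-o(1)})$. Finally, we have not treated the end of an affine stretch, where the condensate occupies all the available time.

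## Appendix A. Proof of Theorem 2.1

Throughout the appendices, $C$ and $c_0$ are positive constants that may change from line to line. Let $\rho:=t^{-\epsilon'}$ with $\epsilon<\epsilon'<(1-\beta)/2$. Then $\rho L\to0$ and $\rho\sqrt t\to\infty$. We call a quantity *negligible* if it is $O(e^{-c_0\rho^2t})$, and hence $o(e^{-t^\beta})$.

### A.1 The functions $\Lambda_t$ and $J_t$

**Lemma A.1.** *Uniformly for $|z|\le C\rho$, the supremum defining $J_t(z)$ is attained at $\lambda=J_t'(z)$, and*
$$\lambda=O(|z|)+o(t^{-1/2}),\qquad\Lambda_t(\lambda)=O(z^2+1/t),\qquad J_t(z)=(1+o(1))\frac{z^2}{2v}+o(1/t).$$
*Moreover, $J_t(z)\ge c_0\rho^2$ for $|z|\ge\rho$.*

*Proof.* For $|\lambda|,|\zeta|\le C\rho$, the function $e^{\lambda Y_1-\zeta S_1}$ tends to $1$ uniformly on $\{\|V_1\|\le L\}$. So its truncated expectation has $\zeta$-derivative $-m+o(1)$ and $\lambda$-derivative $o(1)$. At the origin this expectation equals $1-O(L^{-p})=1-o(1/t)$. Hence $\Lambda_t(0)=o(1/t)$, and $\Lambda_t(\lambda)=o(\rho)$ for $|\lambda|\le C\rho$.

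Let $\mathbb E_\lambda$ refer to the probability $Q^\lambda:=e^{\lambda z-\Lambda_t(\lambda)s}\mathbf 1_{\{\|(s,z)\|\le L\}}Q$. Implicit differentiation gives
$$\Lambda_t'=\frac{\mathbb E_\lambda[Y_1]}{\mathbb E_\lambda[S_1]},\qquad\Lambda_t''=\frac{\mathbb E_\lambda[(Y_1-\Lambda_t'S_1)^2]}{\mathbb E_\lambda[S_1]}.$$
Thus $\Lambda_t$ is convex, and $\Lambda_t''=v+o(1)$ for $|\lambda|\le C\rho$. Also $\Lambda_t'(0)=O(L^{1-p})+o(1/t)=o(t^{-1/2})$. The lemma follows from Taylor's formula; for the last claim take $\lambda=\pm\rho/v$. ∎

With $\lambda=J_t'(u/\tau)$, we also have
$$\partial_u\ln\phi_\tau(u)=-\lambda,\qquad\partial_\tau\ln\phi_\tau(u)=\Lambda_t(\lambda)-\frac1{2\tau}.\tag{A.1}$$

### A.2 An exact formula

Let $\widetilde{\mathbb P}$ be the measure with density $e^{\xi t+kF_t}$ with respect to $\mathbb P$, and let $\widetilde{\mathbb E}$ denote integration against it. On $\{N_t=n\}$, it gives the completed cycles the law $Q^{\otimes n}$ restricted to $\{T_n\le t\}$, and it gives $Y_0$ the weight $\nu_{t-T_n}$. Let $U$ be the total excess of the fluid. Since $F_t-w_*t-y=U-u$, for any event $E$,
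$$\mathbb P[\mathcal W\cap E]=\frac D{c_\Delta}\,\widetilde{\mathbb E}\big[e^{-k(U-u)};\ 0\le U-u<\Delta,\ E\big].\tag{A.2}$$

Let $\underline Q$ and $\overline Q$ be the restrictions of $Q$ to sizes at most $L$ and above $L$. Set
$$\Pi_a:=e^{-a}\sum_{n\ge0}\frac{a^n}{n!}\,\underline Q^{*n}.$$
There are $\binom{n+j}j=\int_0^\infty e^{-a}\frac{a^n}{n!}\frac{a^j}{j!}\,da$ ways to interleave $n$ fluid cycles with $j$ droplets. Therefore, for measurable $g\ge0$,
$$\widetilde{\mathbb E}[g(\Omega_t,U)]=\sum_{j\ge0}\int_0^\infty\!da\,\frac{a^j}{j!}\int\prod_{i=1}^j\overline Q(d\omega_i)\int\Pi_a(d\tau,du')\int\nu_{s_0}(dz_0)\,g(\omega,u').\tag{A.3}$$
Here $s_0=t-\tau-s_1-\dots-s_j$, and $\nu_{s_0}:=0$ if $s_0<0$.

Write $|\cdot|$ for total mass. The measure $P_a:=e^{a|\overline Q|}\Pi_a$ is a compound Poisson probability. Its jumps are bounded by $L$, its mean is $a\,(m+o(1),o(t^{-1/2}))$, and its variances are $O(a)$. Summing over the droplets in (A.3), we see that any set of values of $(a,\tau,u')$ contributes at most $C$ times its $da\,P_a$-measure within $\{\tau\le t\}$.

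Bernstein's inequality gives $P_a[\tau\le t]\le e^{-c_0a/L}$ for $a\ge2t/m$. For $a\le2t/m$ and fixed $\eta'>0$, it gives
$$P_a[|\tau-am|>\eta't]\le2e^{-c_0t/L},\qquad P_a[|u'|>\eta'\rho t]\le2e^{-c_0\rho^2t}.$$
Consequently:

(a) the contributions of $\{|\tau-am|>\eta't\}$ and $\{|U|>\eta'\rho t\}$ to (A.3) are negligible;

(b) if $\psi\ge0$ satisfies $\int e^\psi d\overline Q\le1/t$ and $\sup_s\int e^\psi d\nu_s\le C$, then $\widetilde{\mathbb E}[\exp\sum_{i=0}^j\psi(\omega_i)]\le Ct$.

### A.3 A local limit theorem for the fluid

We split off a smooth component, as in Stone [18]. By (A), for large $t$ we have $\underline Q\ge Q_0$, where $Q_0\ne0$ is fixed and has a bounded Borel density $q_0$ with bounded support. Let $R_a$ collect the terms of $\Pi_a$ with no factor $Q_0$. Then
$$\Pi_a=R_a+\pi_a,\qquad\pi_a:=\sum_{n\ge1}\frac{a^n}{n!}\,q_0^{*n}*R_a,$$
where $\pi_a$ is a function defined at every point. Since $|R_a|=e^{-a|Q_0|}|\Pi_a|$, the contribution of $R_a$ to (A.3) is negligible on $a\ge c_0t$.

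**Lemma A.2.** *For fixed $\eta'\in(0,1)$, uniformly in $\delta t\le\tau\le t$ and $|u|\le2\rho\tau$,*
$$\int_{|am-\tau|\le\eta'\tau}\pi_a(\tau,u)\,da\sim\frac{\phi_\tau(u)}m.$$

*Proof.* Let $\lambda=J_t'(u/\tau)$. A superscript $\lambda$ denotes multiplication by $e^{\lambda z-\Lambda_t(\lambda)s}$. Then $\Pi_a^\lambda$ is the compound Poisson probability with intensity $aQ^\lambda$, and
$$\pi_a(\tau,u)=e^{-\tau J_t(u/\tau)}\,\pi_a^\lambda(\tau,u).$$
The mean of $Q^\lambda$ is $(\tau,u)/a_*$ for some $a_*\sim\tau/m$. We have $Q^\lambda\le2Q$. The matrix of second moments of $Q^\lambda$ tends to that of $Q$, which we call $\Sigma$ and which is positive definite by (A). Also $Q_0^\lambda\to Q_0$ in total variation, with bounded densities.

The term $n=1$ of $\pi_a^\lambda$ is at most $Cae^{-c_0a}$. The sum of the terms $n\ge2$ is continuous, and its Fourier transform at $\vartheta$ is
$$\exp\{a(\widehat Q^\lambda(\vartheta)-1)\}+O(ae^{-c_0a}).$$
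Outside any fixed neighbourhood of the origin, the modulus of this transform is at most
$$a^2|\widehat Q_0^\lambda|^2e^{-a(|Q_0^\lambda|-|\widehat Q_0^\lambda|)}\le a^2|\widehat Q_0^\lambda|^2e^{-c_0a},$$
which has an exponentially small integral by Plancherel's theorem. Near the origin, the second-order expansion of $\widehat Q^\lambda$ is uniform because $Q^\lambda\le2Q$. Fourier inversion gives, for $a\asymp t$ and uniformly in $\omega\in\mathbb R^2$,
$$a\,\pi_a^\lambda(\omega)=\mathfrak n_\Sigma\Big(\frac{\omega-a(\tau,u)/a_*}{\sqrt a}\Big)+o(1).\tag{A.4}$$
Here $\mathfrak n_\Sigma$ is the centred Gaussian density with covariance $\Sigma$. In particular $\sup\pi_a^\lambda\le C/t$.

Next, $\pi_a=\pi_{a/2}*\pi_{a/2}+2\pi_{a/2}*R_{a/2}$. When the first convolution is evaluated at $(\tau,u)$, one of the two time coordinates differs from $a\tau/(2a_*)$ by at least $c_0|a-a_*|$. Chebyshev's inequality yields
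$$\pi_a^\lambda(\tau,u)\le\frac Ct\Big[\min\Big\{1,\frac t{(a-a_*)^2}\Big\}+e^{-c_0t}\Big].$$
We can therefore integrate (A.4) over $a$, by dominated convergence in the variable $(a-a_*)/\sqrt{a_*}$. Since $\Sigma_{22}=mv$, the integral is asymptotic to
$$\frac1{\sqrt{a_*}}\int_{\mathbb R}\mathfrak n_\Sigma(mx,0)\,dx=\frac1{m\sqrt{2\pi a_*mv}}\sim\frac1{m\sqrt{2\pi v\tau}}.\qquad∎$$

### A.4 Conclusion

The configurations with $|u|>\rho\tau$ are negligible in $\mathbb P[\mathcal W,\Omega_t\in\mathcal C]/D$, by (a). They are also negligible for $2^{j+1}M$, by Lemma A.1 and the facts that $t|\overline Q|\to0$ and $\nu(\{s\le t\})\le Ct$.

For the other configurations, insert (A.3) into (A.2). Up to negligible terms, we may restrict to $|am-\tau|\le\eta\tau/2$ and replace $\Pi_a$ by $\pi_a$. Then $a^j$ lies between $(1\mp\eta/2)^j(\tau/m)^j$, and Lemma A.2 performs the integration over $a$.

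By (A.1), $\phi_\tau(u')\sim\phi_\tau(u)$ for $u'\in[u,u+\Delta)$. So the integral over $u'$ produces the factor $c_\Delta$. Finally, the change of variable from $\tau$ to $s_0$ turns $d\tau\,\nu_{s_0}(dz_0)$ into $\nu(d\omega_0)$. This proves both bounds. ∎

## Appendix B. Proof of Theorem 3.1

Choose $\beta\in(\gamma,1-2\epsilon)$ and $\delta:=(1-K\theta)/3$. Then $e^{-t^\beta}=o(e^{-C\bar y^\gamma})$ for every $C$, and $\sqrt{t\bar y^\gamma}=o(\rho t)$. Write $l_i:=s_i-\theta z_i$, and define the energy of a configuration by
$$\mathcal E(\omega):=\sum_{i=0}^j\big(c|z_i|^\gamma+|l_i|^\gamma\big)+\frac{u^2}{2vt}.$$
Subadditivity of $|z|^\gamma$ gives $\mathcal E\ge\mathcal V_t(|y|)$. Note also that $\mathcal V_t(y)\le cy^\gamma$.

### B.1 Configurations of nearly minimal energy

The derivative of $cz^\gamma+(y-z)^2/(2vt)$ is convex on $(0,\infty)$, so the function has at most one local minimum there. The function drops below its value at zero if and only if
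$$y>\min_{z>0}\{cvtz^{\gamma-1}+z/2\}=y_c.$$
Hence the minimizer is $\chi(y/y_c)\,y$ for $y\ne y_c$. At $y=y_c$ the minimizers are $0$ and $z_c$.

Given a small $\eta>0$, we distinguish two types of configuration.

- *Type 0*, admitted when $x\le1$: the entries have total size at most $\eta\bar y$.
- *Type 1*, admitted when $x\ge1$: one entry, the *main cycle*, satisfies $|z_i-\chi(x)\bar y|\le\eta\bar y$ and $|l_i|\le\eta\bar y$, and the other entries have total size at most $\eta\bar y$.

**Lemma B.1.** *For every $\eta>0$ there is $\eta_1>0$ such that, for large $t$, every configuration with $\mathcal E\le\mathcal V_t(y)+\eta_1\bar y^\gamma$ is of an admitted type.*

*Proof.* Suppose that $\mathcal E=\mathcal V_t(y)+o(\bar y^\gamma)$ along a sequence, and put $z:=\sum z_i$. Then the three non-negative quantities
$$\sum|l_i|^\gamma,\qquad\sum|z_i|^\gamma-|z|^\gamma,\qquad c|z|^\gamma+\frac{(y-z)^2}{2vt}-\mathcal V_t(y)$$
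are all $o(\bar y^\gamma)$.

By the third, the limit points of $z/\bar y$ are $0$, which is possible only if $x\le1$, and $\chi(x)$. For $x<\infty$ this follows by scaling. For $x=\infty$ it follows from $|y-z|\le C\sqrt{ty^\gamma}=o(y)$.

If $z=o(\bar y)$, the first two quantities give type 0. Otherwise, the inequality $|z|\le(\max|z_i|)^{1-\gamma}\sum|z_i|^\gamma$ gives $\max|z_i|\ge(1-o(1))|z|$. The remaining terms $|z_i|^\gamma$ then sum to $o(\bar y^\gamma)$, which gives type 1. ∎

### B.2 Upper bound

By (B), the function $\psi=c_1|z|^\gamma+c_2|s-\theta z|^\gamma$ satisfies $t\int e^\psi d\overline Q\to0$ for all $c_1<c$ and $c_2>0$.

On $\mathcal W$ we have $t-\tau\le\theta(y+\Delta+|U|)+\sum|l_i|$. So $\tau<\delta t$ forces either $|U|>\rho t$ or $\sum|l_i|^\gamma\ge(\delta t)^\gamma$. By (a), and by (b) with $c_2$ arbitrarily large,
$$\mathbb P[\mathcal W,\ \tau<\delta t]/D=o(e^{-C\bar y^\gamma})\quad\text{for every }C.$$

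Now let $\tau\ge\delta t$ and fix $\eta'>0$. For $|u|\le\rho\tau$, Lemma A.1 gives $\phi_\tau(u)\le\exp\{-(1-\eta')u^2/(2vt)\}$. Take $\psi=(1-\eta')(c|z|^\gamma+|s-\theta z|^\gamma)$ and sum over $j$. For every real $y$ and every $\mathcal E_0\ge0$, we obtain
$$\int_{\{\tau\ge\delta t,\ \mathcal E\ge\mathcal E_0\}}2^{j+1}dM\le Ct\,e^{-(1-\eta')\mathcal E_0}+O(e^{-c_0\rho^2t}).\tag{B.1}$$
Together with Theorem 2.1, this proves the upper bound in (i). By Lemma B.1, it also shows that the configurations of no admitted type contribute at most $\exp\{-\mathcal V_t(y)-c_0\bar y^\gamma\}$ to $\mathbb P[\mathcal W]/D$, with $c_0$ depending on $\eta$.

### B.3 Lower bound and conditional laws

Let $r_0$ be a minimizer in $\mathcal V_t(y)$ if $x<\infty$, and let $r_0:=y$ if $x=\infty$. Fix a small $\eta$. As long as $r_i>\sqrt t$, choose a droplet with
$$(1-\eta)r_i<z_{i+1}\le r_i,\qquad|l_{i+1}|\le\eta r_i,$$
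and put $r_{i+1}:=r_i-z_{i+1}$. By (B), each choice has $Q$-measure at least $e^{-cr_i^\gamma}$ when $t$ is large.

Since $r_{i+1}<\eta r_i$, the procedure stops after $j=O(\ln t)$ steps. The resulting sequences have total measure at least $\exp\{-cr_0^\gamma/(1-\eta^\gamma)\}$. Take $\omega_0$ in a fixed bounded set of positive $\nu$-measure. Then $\tau\ge\delta t$, $u=y-r_0+O(\sqrt t)$, and $(\tau/2m)^j/j!\ge1$. Moreover $\tau\sim t$ if $x<\infty$.

Lemma A.1 gives $-\ln\phi_\tau(u)=(y-r_0)^2/(2vt)+o(\bar y^\gamma)$. Theorem 2.1 and the limit $\eta\downarrow0$ yield the lower bound in (i). Part (ii) then follows from Section B.2.

For (iii), note that $\tau\ge\delta t$ implies $N_t\ge\delta t/L$. By Hoeffding's inequality under $Q$, a fixed deviation of the average has $\widetilde{\mathbb P}$-measure at most $C\sum_{n\ge\delta t/L}e^{-c_0n}$ on this event. This is negligible. ∎

## Appendix C. Proof of Theorem 3.2

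By passing to subsequences, we may assume that $y/y_c\to x$. Put $\lambda:=\bar y^{\gamma-1}$.

Since $h(z)\sim cz^\gamma$, Lemma A.1 and Section B.1 show that $H_0$ for $x\le1$, and $H_1$ for $x\ge1$, equal $\exp\{-\mathcal V_t(y)+o(\bar y^\gamma)\}$. They also show that each of the following is at most $\exp\{-\mathcal V_t(y)-c_0\bar y^\gamma\}$:

- $H_0$ for $x>1$, and $H_1$ for $x<1$;
- for $x\ge1$, the part of $H_1$ with $|z-\chi(x)\bar y|>\eta\bar y$.

We let $\eta\to0$ so slowly that these terms and the configurations of no admitted type remain $o(H_0+H_1)$, and that Theorem 2.1 applies with this $\eta$. By (B), we may also require $Q[|S_1-\theta Y_1|>\eta\bar y]=o(e^{-C\bar y^\gamma})$ for every $C$. It remains to compute the $M$-mass of each type.

For $\|\omega\|\le\eta\bar y$ we have $\lambda\|\omega\|\le\eta^{1-\gamma}\|\omega\|^\gamma$. So (B) gives, for every $C$,
$$\int_{\|\omega\|\le\eta\bar y}e^{C\lambda\|\omega\|}d\nu\to\kappa,\qquad t\int_{\|\omega\|\le\eta\bar y}e^{C\lambda\|\omega\|}d\overline Q\to0.\tag{C.1}$$

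### C.1 Configurations of type 0

Here $|u|\le Cy_c\le C\lambda t$ and $\lambda\ge c_0t^{-1/2}$. By (A.1) and Lemma A.1,
$$\Big|\ln\frac{\phi_\tau(u)}{H_0}\Big|\le C\lambda\sum_{i=0}^j\|\omega_i\|.$$
By (C.1), the term $j=0$ is asymptotic to $\kappa H_0/m$. The terms $j\ge1$ sum to $o(H_0)$, even with a factor $2^{j+1}$.

### C.2 Configurations of type 1

Suppose first that the main cycle $(s,z)$ is a droplet. Let $(\sigma,\zeta)$ be the sum of the other entries, so that $\tau=t-s-\sigma$ and $u=y-z-\zeta$. Define
$$H(\sigma,\zeta):=\int\frac\tau m\,\phi_\tau(u)\,Q(ds,dz),$$
where the integral runs over the range allowed for the main cycle. We claim that
$$H(\sigma,\zeta)\le Ce^{C\lambda(\sigma+|\zeta|)}H_1,\qquad\text{and}\qquad H(\sigma,\zeta)\sim H_1\ \text{ for bounded }(\sigma,\zeta).\tag{C.2}$$
To prove this, put $b_t:=\lambda t+\sqrt t=o(\rho t)$ and fix a large $B$.

*The region $|u|\le Bb_t$.* Let $z':=z+\zeta=y-u$ and $l:=s-\theta z$. Then $\tau-(t-\theta z')=\theta\zeta-l-\sigma$. By (A.1) and Lemma A.1,
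$$\Big|\ln\frac{\tau\,\phi_\tau(u)}{(t-\theta z')\,\phi_{t-\theta z'}(u)}\Big|\le CB^2\lambda^2(|l|+\sigma+|\zeta|)+o(1).$$
The denominator changes by a factor $1+o(1)$ when $z$ moves within a unit interval. We apply (C) on each unit interval, using $e^{-a}\ge2-e^a$ for the lower bound. This removes the dependence on $l$ and replaces $Q$ by $(1+o(1))e^{-h(z)}dz$.

Finally, $|h(z)-h(z')|\le C\lambda|\zeta|$. So this region obeys the bound in (C.2). For bounded $(\sigma,\zeta)$, it is asymptotic to the part of $H_1$ with $|y-z|\le Bb_t$.

*The region $|u|>Bb_t$.* The range $|u|>\rho\tau$ is negligible. Elsewhere,
$$\phi_\tau(u)\le Ct^{-1/2}e^{-c_0u^2/t},\qquad e^{-h(z)}\le e^{-h(y)+C\lambda(|u|+|\zeta|)}.$$
For large $B$, the contribution is therefore at most $Ce^{-c_0B^2}\,t\,e^{-h(y)+C\lambda|\zeta|}$. The same bound, with $\zeta=0$, holds for the corresponding part of $H_1$. The range $y-\sqrt t\le z\le y$ shows that $H_1\ge c_0te^{-h(y)}$. Letting $B\to\infty$ proves (C.2).

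Now sum over the other entries, using $j/j!=1/(j-1)!$ for the choice of the main droplet. By (C.1) and (C.2), the term $j=1$ is asymptotic to $\kappa H_1/m$, and the terms $j\ge2$ sum to $o(H_1)$.

If the main cycle is the last one, then $\frac\tau mQ$ is replaced by $\nu$. By (C), the same estimates give an extra factor $o(\bar y/t)$, so this case contributes $o(H_1)$.

In both types, the dominant term gives $V_0$ the limit law $\nu/\kappa$. This proves (i) and (ii).

### C.3 Gaussian approximation

Since $Q$ has all moments, the derivatives of $\Lambda_t$ of any fixed order are bounded on $|\lambda|\le C\rho$. Also $\Lambda_t(0)$, $\Lambda_t'(0)$, and $\Lambda_t''(0)-v$ are $O(t^{-2})$. Hence
$$J_t(z)=\frac{z^2}{2v}+O(|z|^3+t^{-2}),\qquad|z|\le C\rho.$$
In the symmetric case $J_t$ is even, and $|z|^3$ improves to $z^4$.

We have seen that only $|u|\le Bb_t$ matters, and $b_t\le Ct^{1/(2-\gamma)}$. Now $b_t^3/t^2\to0$ for $\gamma<1/2$, and $b_t^4/t^3\to0$ for $\gamma<2/3$. This proves (iii).

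If $\gamma<1/2$ and $y\asymp t$, then $\lambda b_t\to0$. So $h(z)=h(y)+o(1)$ on the relevant range, and (3.1) follows. ∎

## Appendix D. Proof of Proposition 4.1(ii)

We use the measure $\widetilde{\mathbb P}$ of Section A.2, whose definition does not need (A). Here $\tilde p$ is bounded and $\tilde p(s)\sim s^{-\alpha}$. By (4.1), $\mathbb E_Q[S_1^p]<\infty$ for some $p\in(1,2]$. Also $\nu_s(\mathbb R)\le1$, $\kappa\le1$, and $\mathbb E_Q[G_1]=m/\theta$. Put
$$g_t:=(1-w)t,\qquad n_t:=\frac{\theta g_t}m=\frac{t-\theta y}m,\qquad f_\Delta(z):=e^{-kz}\mathbf 1_{[0,\Delta)}(z).$$
Then $c_\Delta\mathbb P[\mathcal W]/D=\widetilde{\mathbb E}[f_\Delta(g_t-G)]$, where $G$ is the total time spent below zero.

*Too many cycles.* Let $n^+:=\lceil n_t+\theta y/(4m)\rceil$. The weight of $\{N_t>n^+\}$ is at most $\sum_{n>n^+}Q[G_1+\dots+G_n\le g_t]$, which is exponentially small.

*No long cycle.* Suppose that $N_t\le n^+$ and that no cycle lasts more than $\eta t$, where $\eta$ is small. Then the sum of $n^+$ truncated durations $\min\{S_i,\eta t\}$ exceeds its $Q$-mean by at least $\theta y/3$.

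Apply Chernoff's bound with parameter $\epsilon_0\ln t/(\eta t)$, where $0<\epsilon_0<p-1$, and use $e^a\le1+a+Ca^pe^a$ for $a\ge0$. The weight is at most $Ct^{1-c_0/\eta}$, with $c_0$ independent of $\eta$. For small $\eta$ this is $o(t^{1/2-\alpha})$.

*A long completed cycle.* Mark one such cycle, and change variable from its duration to that of the last cycle. Write $\Gamma_n:=G_1+\dots+G_n$. The marked weight is
$$\sum_{n<n^+}(n+1)\int\nu(ds_0,dg_0)\;\mathbb E_Q\Big[\mathbf 1_{\{s>\eta t\}}\int_0^sq(s,g)\,f_\Delta(g_t-g_0-\Gamma_n-g)\,dg\Big],\tag{D.1}$$
where $s=t-s_0-T_n$. The range $g>s/2$ is exponentially small. For $g\le s/2$ we have $q(s,g)\le Cs^{-\alpha-1/2}e^{-kg}/\sqrt g$. For $g\le\sqrt t$ we have $q(s,g)\sim s^{-\alpha-1/2}e^{-kg}/(\pi\sqrt g)$. Let
$$\Psi(z):=\int_0^\infty\frac{e^{-kg}}{\pi\sqrt g}\,f_\Delta(z-g)\,dg.$$
This function is continuous, vanishes for $z\le0$, decays exponentially, and has integral $c_\Delta/\sqrt{\pi k}$.

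The variables $\sum_n\Psi(z-\Gamma_n)$ are bounded in $L^2(Q)$ uniformly in $z$, because the number of renewals in a unit interval has uniformly bounded moments. By the key renewal theorem, their mean tends to $\theta c_\Delta/(m\sqrt{\pi k})$ as $z\to\infty$.

Fix $(s_0,g_0)$. By the strong law of large numbers, with $Q$-probability tending to one, every $n$ with $|g_t-g_0-\Gamma_n|\le\sqrt t$ satisfies
$$n\sim n_t,\qquad s\sim\theta y,\qquad\max_{i\le n}S_i=o(t).$$
The other values of $n$ contribute $O(e^{-c_0\sqrt t})$. By the Cauchy–Schwarz inequality, the exceptional event contributes $o(t^{1/2-\alpha})$. Dominated convergence in $(s_0,g_0)$ shows that (D.1) is asymptotic to
$$\kappa\,n_t\,(\theta y)^{-\alpha-1/2}\,\frac{\theta c_\Delta}{m\sqrt{\pi k}}.$$
It also shows that (D.1) is dominated by trajectories with a unique long cycle, of duration $\theta y+o(t)$. Such trajectories are marked only once.

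*A long last cycle.* The density of $\nu_s$ is at most $q(s,\cdot)$. The same bounds apply without the factor $n+1$ and give $O(t^{-\alpha-1/2})$, which is smaller than (D.1) by a factor of order $t$. ∎

## Appendix E. Proof of Proposition 4.4

Put $\mu_s:=ks^3/3-w_*s$. Under $Q$ and given $S_1=s$, the excess is Gaussian with mean $\mu_s$ and variance $s^3/3$. Moreover $Q[S_1=n]\sim e^{\xi n}$ for $n\in\mathbb L$.

For $s\ge1$, the measure $\nu_s$ is the same Gaussian law multiplied by $\exp\{\xi s-r(n^3-s^3)\}$, where $n$ is the smallest element of $\mathbb L$ exceeding $s$. Hypothesis (A) holds with every $p$, the absolutely continuous part coming from $\{S_1<1\}$.

### E.1 Proof of part (i)

As in Proposition 4.2(i), (B) holds with $\gamma=1/3$, $\theta=0$, and $c=|\xi|(3/k)^{1/3}$. So Theorem 3.1 gives the claim about the largest excess. Choose the times so that
$$y=\mu_n+d,\qquad d:=\frac{\mu_{n+1}-\mu_n}3\sim(k/3)^{1/3}y^{2/3},\qquad n\to\infty.$$

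Take two droplets, of durations $n$ and $\lfloor(3d/k)^{1/3}\rfloor$, each with excess within $\sqrt t$ of its mean. They leave $u=O(\sqrt t)$. Theorem 2.1 gives
$$\mathbb P[\mathcal W]/D\ge\exp\{-|\xi|n-cd^{1/3}-O(\ln t)\}.\tag{E.1}$$

For the upper bound we may restrict to configurations of type 1. Label the main cycle by its duration if it is completed, and by the smallest integer exceeding its duration if it is the last one. Write the label as $n+i$.

Fix a small $\eta>0$. Since the main excess is $y+o(y)$, Gaussian tails show that labels with $|i|>\eta n$ have weight at most $e^{-c_0t}$. For the other labels,
$$d_i:=|y-\mu_{n+i}|=(1+O(\eta))\,|1-3i|\,d.$$
The cycles with label $n+i$ have measure at most $Ce^{\xi(n+i)}$ under both $Q$ and $\nu$. Those with $|z-\mu_{n+i}|>\eta d_i$ have measure at most
$$Ce^{\xi(n+i)}\exp\{-c_0\min(d_i^2/t,\,d_i)\}\le e^{\xi(n+i)-2cd_i^{1/3}}.$$
Here we used that $d_i\ge c_0t^{2/3}$.

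For the remaining cycles, $|y-z|\ge(1-\eta)d_i$, which is much larger than $y_c$. Freeze the main cycle. The proof of (B.1) applies to the other entries with $y$ replaced by $y-z$, at the price of a factor $Ct$. Since $\mathcal V_t(|y-z|)\sim c|y-z|^{1/3}$, label $n+i$ has total weight at most
$$\exp\{-|\xi|(n+i)-(1-3\eta)c\,d_i^{1/3}\}.$$
Now $d^{1/3}\asymp n^{2/3}$, so $|i|\le C\eta^{2/3}d_i^{1/3}$. Also $d_i\ge(2-O(\eta))d$ for $i\ne0$. For small $\eta$, the labels with $i\ne0$ therefore sum to $o(1)$ times the right side of (E.1).

Thus, with probability tending to one, $i=0$ and $|y-z-d|\le\eta d$. By the same bounds, the other entries have energy at most $(1+O(\eta))cd^{1/3}$. The proof of Lemma B.1, applied with $y-z$ in place of $y$, shows that one of them has excess close to $d$ and that the rest are small compared with $d$. Letting $\eta\downarrow0$ completes the proof.

### E.2 Proof of part (ii)

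Choose the times so that $y=4\mu_n$ with $n\in\mathbb L$ and $n\to\infty$. Four droplets of duration $n$ give $\mathbb P[\mathcal W]/D\ge e^{-Ct^{1/3}}$, by Theorem 2.1 with $\beta>1/3$.

Let $\mathcal I:=[y/2,3y/2]$. If $s\le n$, then $\mu_s\le(1/4+o(1))y$. If $s^3\ge7n^3$, then $\mu_s\ge(7/4-o(1))y$. In both ranges, the Gaussian law gives $\mathcal I$ probability at most $e^{-c_0t}$.

No completed cycle has a duration strictly between these two ranges, and there $\nu_s(\mathbb R)\le e^{-rn^3}$. Hence $Q[Y_1\in\mathcal I]$ and $\sup_s\nu_s(\mathcal I)$ are both at most $e^{-c_0t}$. By (A.3), the trajectories with an excess in $\mathcal I$ have $\widetilde{\mathbb P}$-measure at most $Ct^2e^{-c_0t}$. By (A.2), their conditional probability tends to zero. ∎
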